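\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\numberwithin{equation}{section}
\newcommand\R{\mathbf{R}}
\newcommand\Z{\mathbf{Z}}
\newcommand\T{\mathbf{T}}
\newcommand\E{\mathbf{E}}
\renewcommand\P{\mathbf{P}}
\renewcommand\Re{\operatorname{Re}}
\newcommand\Var{\operatorname{Var}}
\newcommand\sgn{\operatorname{sgn}}
\newcommand\TV{d_{\mathrm{TV}}}
\newcommand\eps{\varepsilon}
\newcommand\CA{\mathcal A}
\newcommand\CE{\mathcal E}
\newcommand\CG{\mathcal G}
\newcommand\CN{\mathcal N}
\newcommand\CP{\mathcal P}
\newcommand\CZ{\mathcal Z}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{condition}{Condition}

\begin{document}

\title[Total variation universality for nodal intersections]{Random eigenfunctions on flat tori: universality of nodal intersections in total variation}
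\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that on $\T^d$, $d\ge5$, the whole law of the intersections of a random eigenfunction with a smooth curve is universal in total variation, even for discrete coefficients. Dimension four is critical. There the statement fails in general, but it holds on generic curves when the coefficients are iid with vanishing third moment.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $F$ be a real eigenfunction of the Laplacian on $\T^d=\R^d/\Z^d$,
$$-\Delta F=\lambda^2F,\qquad \lambda=2\pi\sqrt m .$$
Fix a smooth unit speed curve $\gamma:[0,1]\to\T^d$. We study how the nodal set of $F$ meets $\gamma$, beginning with the count
$$\CZ(F):=\#\{t\in[0,1]:F(\gamma(t))=0\}.$$
The frequencies of $F$ lie in $\CE=\{\mu\in\Z^d:|\mu|^2=m\}$, and we put $N=\#\CE$. Call $m$ \emph{admissible} if $d\ge5$, or $d=4$ and $8\nmid m$, or $d=3$ and $m\not\equiv0,4,7\pmod 8$. Along admissible $m$ one has $N=\lambda^{d-2+o(1)}$, with $N\gg\lambda^{d-2}$ if $d\ge4$, and $\CE/\sqrt m$ equidistributes on the sphere \cite{Po,Mag,DS}.

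\subsection{Deterministic results}
On $\T^2$, Bourgain and Rudnick \cite{BR1,BR2} proved that $\lambda^{1-\eps}\ll\CZ(F)\ll\lambda$ for analytic curves of nonvanishing curvature. Nothing of this kind holds for $d\ge3$. Rudnick, Wigman and Yesha \cite{RWY} give curves on which eigenfunctions of arbitrarily large eigenvalue have no zero, and curves on which they vanish identically. One therefore turns to random eigenfunctions.

\subsection{Arithmetic random wave model}
Let $\CE^+$ consist of the $\mu\in\CE$ whose first nonzero coordinate is positive. For $x=(x_{\mu,1},x_{\mu,2})_{\mu\in\CE^+}\in\R^N$ set
$$F_x(y)=\sqrt{\frac2N}\sum_{\mu\in\CE^+}\big(x_{\mu,1}\cos2\pi\langle\mu,y\rangle+x_{\mu,2}\sin2\pi\langle\mu,y\rangle\big).$$
If $g$ is a standard gaussian vector, $F_g$ is the \emph{arithmetic random wave}, and $\E\CZ(F_g)=2\sqrt{m/d}$. The variance was studied by Rudnick and Wigman \cite{RW} for $d=2$. For $d=3$ and admissible $m$ it is $O(m^{3/4+\eps})$, provided that $\gamma$ has nonvanishing curvature and either is planar or has nonvanishing torsion \cite{RWY}.

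\subsection{More general random waves and our main results}
We replace $g$ by a vector $\xi$ of the following kind. Random signs are the main example.

\begin{condition}\label{cond}
The coordinates $\xi_j$ are independent, with mean zero and variance one, and $\E e^{t\xi_j}\le e^{Kt^2}$ for all real $t$, where $K$ is fixed.
\end{condition}

Chang, Nguyen, Nguyen and Vu \cite{CNNV} asked whether the statistics of $\CZ(F_\xi)$ depend on the law of the coefficients. Using the framework of \cite{TV,NV}, they showed for analytic curves that the $k$th moment agrees with the gaussian one up to $O(\lambda^kN^{-c})$. Their result covers discrete laws when $d=2$, for almost all $m$. For $d\ge3$ it needs a bounded density, and they single out the discrete case as a difficulty. Later work gave concentration on $\T^2$ \cite{Ng} and universality of the expected nodal volume \cite{KSW}. These results concern the leading order. Finer statistics need not be universal: for random trigonometric polynomials the variance of the number of zeros depends on the fourth moment of the coefficients \cite{BCP}.

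We prove that in high dimension \emph{every} statistic of $\CZ$ is universal, and so is the arrangement of the zeros along the whole curve. Put $M=\lceil\lambda\rceil$ and cut $[0,1]$ into $M$ equal arcs, assigning each division point to one of its arcs. Let $\CZ_i(F)$ be the number of zeros of $F\circ\gamma$ in the $i$th arc. The \emph{nodal pattern} of $F$ is
$$\CP(F):=\Big(\big(\CZ_i(F)\big)_{1\le i\le M},\ \big(\sgn F(\gamma(i/M))\big)_{0\le i\le M}\Big).$$
We write $\TV$ for the total variation distance between the laws of two random objects.

\begin{theorem}[general distributions in $\T^d$, $d\ge5$]\label{thm:five}
Let $d\ge5$, let $\gamma$ be any smooth curve, and let $\xi$ satisfy Condition \ref{cond}. Then for all $m$ and all $\eps>0$,
$$\TV\big(\CP(F_\xi),\CP(F_g)\big)\ll\lambda N^{-1/2+\eps}.$$
The right side is $\lambda^{-(d-4)/2+O(\eps)}$. In particular, $F_\xi$ and $F_g$ can be coupled so that, with probability tending to one, they have exactly the same number of zeros in each of the $M$ arcs.
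\end{theorem}

The quantity $\lambda N^{-1/2}$ has a simple meaning. Changing one coefficient moves $F$ by about $N^{-1/2}$, and about $\lambda N^{-1/2}$ critical values of $F\circ\gamma$ lie that close to zero. When $d=4$ this number is typically of order one, so a single coefficient can create or destroy zeros. Our main result is that universality survives in this critical dimension.

\begin{theorem}[the critical dimension]\label{thm:four}
Let $d=4$. Assume that $\gamma$ has nonvanishing curvature and no two parallel tangents. Let the $\xi_j$ be iid with a fixed law satisfying Condition \ref{cond} and $\E\xi_j^3=0$. Then, as $m\to\infty$ with $8\nmid m$,
$$\TV\big(\CP(F_\xi),\CP(F_g)\big)\to0 .$$
\end{theorem}

The hypothesis on $\gamma$ says that its tangent direction traces an embedded arc in projective $3$-space, which is an open and dense condition. Some extra hypothesis is necessary, because the range $d\ge5$ in Theorem \ref{thm:five} is optimal.

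\begin{theorem}[an obstruction in $\T^4$]\label{thm:counter}
Let $d=4$ and $\gamma(t)=(t,0,0,0)$. There are infinitely many odd $m$, and vectors $\xi$ satisfying Condition \ref{cond} with a fixed $K$, such that $\TV(\CP(F_\xi),\CP(F_g))\gg1$.
\end{theorem}

Theorem \ref{thm:five} extends to nodal topology. Let $\Sigma\subset\T^d$ be a closed smooth submanifold of dimension $k$. Let $[F]_\Sigma$ be the class of the pair $(\{F>0\}\cap\Sigma,\{F<0\}\cap\Sigma)$ up to ambient isotopy of $\Sigma$, with one extra symbol for the case that $0$ is a critical value of $F|_\Sigma$. This class determines the number, topology and nesting of the nodal domains on $\Sigma$.

\begin{theorem}[submanifolds]\label{thm:sub}
Under Condition \ref{cond}, $\TV([F_\xi]_\Sigma,[F_g]_\Sigma)\ll\lambda^kN^{-1/2+\eps}$. The bound tends to zero when $d\ge2k+3$.
\end{theorem}

Finally we treat moments for discrete laws in every dimension $d\ge3$. A truncation is needed, since $\CZ$ can be infinite with positive probability.

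\begin{corollary}[moments in $\T^d$, $d\ge3$]\label{cor:mom}
Let $d\ge3$, let $m$ be large and admissible, and let $\xi$ satisfy Condition \ref{cond}. Fix $A\ge2$ and put $\CZ^*=\min(\CZ(F_\xi),\lambda^A)$. For any smooth curve, $\P(\CZ^*\ne\CZ(F_\xi))\ll\lambda^{-A}$, and for fixed $k$,
$$\E(\CZ^*)^k=\E\CZ(F_g)^k+O(\lambda^kN^{-1/2+\eps}).$$
In particular $\Var\CZ^*\ll m^{3/4+\eps}$ for the curves in $\T^3$ treated in \cite{RWY}.
\end{corollary}

Some questions remain open. Theorem \ref{thm:four} comes with no rate, and we do not know whether its third moment hypothesis is needed on generic curves. In Theorem \ref{thm:counter} the coefficients are not identically distributed, and the discrepancy is detected from the signs in $\CP$. For $d=3$ we make no claim about the limit law.

The proofs have two main steps. The first is a Lindeberg replacement in which the order of the variables is chosen adaptively, by looking at the places where the nodal set is still undecided. It is related to the invariance principles for functions of halfspaces in \cite{GOWZ,HKM}, and like the Berry--Esseen bounds for rectangles in \cite{CCKK} it makes no assumption on the joint covariance. For $d=4$ it cannot replace the last few variables. The second step resamples a few \emph{randomly chosen} coefficients. This preserves the law of $F_\xi$, but by the arithmetic of $\CE$ it moves the dangerous critical values by independent, nearly gaussian amounts. The use of resampling comes from Stein's exchangeable pairs, and in particular from their application to local limit theorems in \cite{RR}.

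Section \ref{sec:general} states the replacement theorem, whose proof is postponed to Section \ref{sec:proofgeneral}. Theorems \ref{thm:five} and \ref{thm:sub} are deduced in Section \ref{sec:verify}. Sections \ref{sec:low} and \ref{sec:resample} prove Theorem \ref{thm:four}. Sections \ref{sec:counter} and \ref{sec:mom} prove Theorem \ref{thm:counter} and Corollary \ref{cor:mom}.

{\bf Notation.} Implied constants may depend on $d$, $\gamma$, $\Sigma$, $K$, $\eps$ and other quantities declared fixed. We may always assume that $N$ is large. We write $e(t)=e^{2\pi it}$. For $U\subset\{1,\dots,N\}$, the vector $x_U$ is $x$ with the coordinates outside $U$ set to zero. The vectors $g,g'$ are standard gaussian, independent of each other and of $\xi$.

\section{Supporting lemmas: general universality results}\label{sec:general}

Fix $q_0\ge1$ and $0<a\le1/100$. Consider finitely many linear maps $L_c:\R^N\to V_c$ into normed spaces of dimension at most $q_0$. Each comes with a $1$-Lipschitz function $\omega_c:V_c\to[0,\infty)$, called its \emph{margin}. We abbreviate $\omega_c(L_cx)$ to $\omega_c(x)$. Let $\Phi$ be a Borel map from $\R^N$ to a countable set.

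\begin{assumption}\label{ass}
There are $\beta,D>0$ with the following properties.
\begin{enumerate}
\item (Delocalization) $\|L_ce_j\|\le\beta$ for all $c$ and all coordinate vectors $e_j$.
\item (Stability) $\Phi(x)=\Phi(x')$ whenever, for each $c$, either $L_cx=L_cx'$ or $\|L_c(x-x')\|<\omega_c(x)$.
\item (Anti-concentration) $\sum_c\P(\omega_c(\xi)\le t\beta)\le D\beta t^{1+a}$ for all $t\ge1$.
\end{enumerate}
\end{assumption}

A random set $U$ is a \emph{stopping set} if each event $\{U=U_0\}$ is determined by $\xi_{U_0^c}$. Given $U$ and $\xi_{U^c}$, the coordinates of $\xi$ in $U$ are then still independent, with their original laws.

\begin{theorem}[adaptive replacement]\label{thm:general}
Suppose that Condition \ref{cond} and Assumption \ref{ass} hold.
\begin{enumerate}[(a)]
\item $\TV(\Phi(\xi),\Phi(g))\ll D\beta N^{2a}$.
\item Suppose also that $\E\xi_j^3=0$ for all $j$. Let $1\le v\le N$ and $g^*=\sqrt{v/N}\,g'$. There is a stopping set $U$ with $|U|\le v^{7/8}$ such that
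$$\TV\big(\Phi(\xi_{U^c}+g_U+g^*),\Phi(g+g^*)\big)\ll D\beta v^{2a-1/12}.$$
\end{enumerate}
\end{theorem}

By Auerbach's lemma, the norm of $V_c$ is at most a sum of $q_0$ absolute values of functionals of norm one. Let $z$ have independent centered subgaussian coordinates whose variance proxies sum to $O(w)$. Then, for some fixed $c_0>0$,
\begin{equation}\label{tail}
\P\big(\|L_cz\|>t\sqrt w\,\beta\big)\ll e^{-c_0t^2}\qquad\text{for all $c$ and all }t>0 .
\end{equation}

\begin{lemma}[localization]\label{lem:local}
Let $w\ge1$, let $U$ be a stopping set with $|U|\le w$, and put $x=\xi_{U^c}$. Define
$$\CA=\{c:\omega_c(x)\le w^{1/2+a}\beta\},\qquad \CG=\{z:\|L_cz\|\le\omega_c(x)/4\text{ for all }c\notin\CA\}.$$
Then $\E|\CA|\ll D\beta w^{1/2+2a}$. Suppose that a random vector $z$ satisfies \eqref{tail} conditionally on $(U,x)$, on an event $\Omega$ determined by $(U,x)$. Then $\P(\Omega\cap\{z\notin\CG\})\ll D\beta/w$.
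\end{lemma}

\begin{proof}
Given $(U,x)$, we have $\|L_c\xi_U\|\le C\sqrt w\,\beta$ with probability at least $1/2$. So for $t\ge\sqrt w$,
$$\sum_c\P(\omega_c(x)\le t\beta)\le2\sum_c\P(\omega_c(\xi)\le(C+1)t\beta)\ll D\beta t^{1+a}.$$
This gives the first claim. For the second, split the $c\notin\CA$ dyadically by the size of $\omega_c(x)$. The probability is
$$\ll D\beta\sum_{i\ge0}(2^iw^{1/2+a})^{1+a}\exp(-c_04^iw^{2a}/16)\ll D\beta/w.\qedhere$$
\end{proof}

\begin{lemma}[small balls]\label{lem:ball}
Let $W=\sum_j\xi_jw_j\in\R^l$, with $l$ fixed and $|w_j|\ll N^{-1/2}$, have covariance at least $\sigma^2I$. For $\delta\gg N^{-1/2}$,
$$\sup_u\P(|W-u|\le\delta)\ll(\delta/\sigma)^l .$$
Suppose also that $\sigma\gg1$, and let $Y=1+\sum_i|T_i|$, where the $T_i$ are $O(1)$ linear forms in $\xi$ with coefficients $O(N^{-1/2})$. Then $\P(|W|\le\delta Y)\ll\delta^l$.
\end{lemma}

\begin{proof}
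Esseen's inequality \cite{Es} bounds the first probability by
$$O(\delta^l)\int_{|\theta|\le c_0/\delta}|\E e^{i\langle\theta,W\rangle}|\,d\theta .$$
If $c_0$ is small, then every $\langle\theta,w_j\rangle$ is small, and the integrand is at most $e^{-\sigma^2|\theta|^2/8}$.

Now tilt the probability measure by $e^{\pm T_i}$, whose mean is $O(1)$. The $\xi_j$ remain independent, with variances $1+o(1)$ and bounded third moments. The same argument gives $\P(|W|\le\delta',|T_i|\ge t)\ll e^{-t}(\delta')^l$ for $\delta'\ge\delta$. Sum over the dyadic ranges of $Y$.
\end{proof}

\section{Proof of Theorems \ref{thm:five} and \ref{thm:sub}: verification of Assumption \ref{ass}}\label{sec:verify}

We treat both settings together. For the curve, put $k=1$, $\Sigma=[0,M]$ and $X_x(s)=F_x(\gamma(s/M))$. For a submanifold, multiply lengths on $\Sigma$ by $\lambda$ and let $X_x=F_x|_\Sigma$. In both cases $X_x=\sum_jx_jf_j$, where $\|f_j\|_{C^p}\ll_pN^{-1/2}$ for every $p$. We also write $\CP(X_x)$ for $\CP(F_x)$.

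The symmetries of $\CE$ give $\sum_\mu\mu_i\mu_j=\delta_{ij}Nm/d$. So at each point $(X_\xi,\nabla X_\xi)$ has a diagonal covariance matrix with entries of order one. By Sobolev's inequality, the $C^p$ norm of $X_\xi$ on a unit ball has bounded moments of all orders.

\subsection{Delocalization}
Put $\rho=N^{-a/(4k)}$. Cover $\Sigma$ by closed balls $B_c$ of radius $\asymp\rho$ whose doubles have bounded overlap. For the curve, take intervals that tile each $[i-1,i]$. Let $\chi_c$ be a partition of unity supported in the doubled balls, with $|\nabla\chi_c|\ll1/\rho$. Let $P_cf$ be the Taylor polynomial of $f$ of degree $p$ at the center of $B_c$, and set
$$\tilde f_j=\sum_c\chi_cP_cf_j,\qquad\tilde X_x=\sum_jx_j\tilde f_j .$$
For a large fixed $p$ we have $\|f_j-\tilde f_j\|_{C^1}\ll\rho^p\le N^{-5}$. Hence
\begin{equation}\label{approx}
\|X_x-\tilde X_x\|_{C^1}\le N^{-3}\qquad\text{if }\|x\|_1\le10N .
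\end{equation}
For $x=\xi$ or $x=g$, the condition fails with probability $O(e^{-c_0N})$.

Let $L_cx$ be the restriction of $\tilde X_x$ to $B_c$. It lies in a space of bounded dimension. We use the norm and the margin
$$\|f\|=\max_{B_c}\max(|f|,|\nabla f|),\qquad\omega_c(f)=\min_{B_c}\max(|f|,|\nabla f|).$$
For the curve we add the maps $x\mapsto\tilde X_x(i)$ for the integers $0\le i\le M$, with the absolute value as norm and margin. Delocalization holds with $\beta=CN^{-1/2}$. We choose $C$ so that also $\|f_j\|_{C^3}\le\beta$.

\subsection{Stability}
If all margins of $x$ are positive, let $\Phi(x)$ be the pattern, respectively the isotopy class, of $\tilde X_x$. Otherwise let $\Phi(x)=\partial$, a new symbol. Take $x,x'$ as in Assumption \ref{ass}(2). If some $\omega_c(x)$ vanishes, then $L_cx=L_cx'$ and both values are $\partial$. Otherwise all margins stay positive on the segment from $x$ to $x'$. The zero set then moves by an isotopy, which on the curve avoids the integers. So $\Phi(x)=\Phi(x')$.

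\subsection{Anti-concentration}
Let $\beta\le\delta\le1$. Let $Y$ be one plus the sum of the absolute values of the derivatives of $X_\xi$ of order at most $p$ at the center of $B_c$. If $\|\xi\|_1\le10N$, Taylor's theorem gives $\|X_\xi\|_{C^2(B_c)}\ll Y$. If also $\omega_c(\xi)\le\delta$, then $|X_\xi|+|\nabla X_\xi|\ll\delta Y$ at some point of a fixed $\delta$-net of $B_c$. By Lemma \ref{lem:ball},
$$\P(\omega_c(\xi)\le\delta)\ll(1+\rho/\delta)^k\delta^{k+1}.$$
For the maps attached to the integers the probability is $O(\delta)$.

There are $O(\lambda^k\rho^{-k})$ balls. So the sum over $c$ is $O(\lambda^k\delta)$ if $\delta\le\rho$, and $O(\lambda^k\delta\rho^{-k})$ for all $\delta>\rho$, trivially so when $\delta>1$. If $\delta=t\beta>\rho$, then $t\ge N^{1/4}$ and $\rho^{-k}\le t^a$. Thus Assumption \ref{ass}(3) holds with $D\ll\lambda^k$.

\subsection{Conclusion}
By \eqref{approx}, $\Phi(\xi)$ is the pattern or class of $X_\xi$ itself unless $\|\xi\|_1>10N$ or some margin is at most $\beta$. This has probability $O(\lambda^k\beta)$, and the same is true for $g$. Theorem \ref{thm:general}(a), with $a$ small, now gives Theorems \ref{thm:five} and \ref{thm:sub}.

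The argument did not use the value of $d$. If we keep only the maps $L_c$ belonging to a fixed number of arcs, then $D\ll1$. So for fixed $k$, uniformly in $i_1,\dots,i_k$,
\begin{equation}\label{few}
\TV\big((\CZ_{i_l}(F_\xi))_{l\le k},(\CZ_{i_l}(F_g))_{l\le k}\big)\ll N^{-1/2+\eps}.
\end{equation}

\section{Proof of Theorem \ref{thm:four}: the position of the low points}\label{sec:low}

In this section and the next, $d=4$ and $8\nmid m$. Thus $\lambda^{-1-\eps}\ll\beta\ll\lambda^{-1}$ and $D\beta\ll1$. We lift $\gamma$ to $\R^4$ and put $y(s)=\gamma(s/M)$. The covariance of $X_\xi(s)$ and $X_\xi(s')$ is $r(y(s)-y(s'))$, where
$$r(y)=\frac1N\sum_{\mu\in\CE}e(\langle\mu,y\rangle).$$
Let $J$ be the Fourier transform of the uniform probability measure on $S^3$, so that $J(y)\ll(1+|y|)^{-3/2}$. Put $\theta=1/100$. Call $y$ \emph{major} if it lies within $\lambda^{-1+\theta}$ of $q^{-1}\Z^4$ for some integer $1\le q\le\lambda^\theta$.

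\begin{lemma}\label{lem:arith}
If $y$ is within $\lambda^{-1+\theta}/2$ of a point that is not major, then $r(y)=o(1)$. If $|y|\ll\lambda^{-1+\theta}$, then $r(y)=J(\sqrt m\,y)+o(1)$. Both estimates are uniform, and both can be differentiated any fixed number of times in the variable $\lambda y$.
\end{lemma}

\begin{proof}
We use Magyar's form of the Kloosterman refinement \cite{Mag}:
$$Nr(y)=C m\sum_{q\le\sqrt m}\sum_{l\in\Z^4}A_q(l)\,\psi(qy-l)\,J\big(\sqrt m(y-l/q)\big)+O(m^{3/4+\eps}).$$
Here $C$ is a constant and $\psi$ is a fixed compactly supported cutoff equal to $1$ near the origin. For $q=2^\nu q'$ with $q'$ odd, the normalized exponential sums $A_q(l)$ satisfy
$$|A_q(l)|\ll w_q:=q^{-3/2+\eps}\big(2^\nu\gcd(q',m)\big)^{1/2}.$$
By the divisor bound, $\sum_qq^{1/4}w_q\ll m^\eps$. Since $N\gg m$, the terms with $q>\lambda^\theta$ contribute $O(\lambda^{-\theta/5})$ to $r$.

In the first case of the lemma, $J\ll\lambda^{-3\theta/2}$ in all the other terms. In the second case only $l=0$ occurs in them, and $\psi(qy)=1$. Then $r(y)=C_mJ(\sqrt m\,y)+o(1)$, and $y=0$ shows that $C_m=1+o(1)$. Both estimates hold on slightly larger regions, and all derivatives of $r$ in the variable $\lambda y$ are bounded. So the last claim follows by interpolation.
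\end{proof}

For $|s-s'|\ll\lambda^\theta$, the covariance of $X_\xi$ and its derivatives therefore converges uniformly to that of a stationary process with a spectral density. For that process, any finitely many distinct values and derivatives have a nondegenerate covariance. We draw three consequences.
\begin{enumerate}[(C1)]
\item The covariance of $(X_\xi,X_\xi',X_\xi'')(s)$ is $\gg I$.
\item If $h=|s-s'|\ll\lambda^\theta$, the joint covariance of $(X_\xi,X_\xi')$ at $s$ and $s'$ is $\gg\min(1,h)^6I$.
\item At a fixed number of points whose differences $y(s_i)-y(s_j)$ are not major, the joint covariance of $(X_\xi,X_\xi')$ is $\gg I$. This persists if the points move by $O(1)$.
\end{enumerate}
For (C2) with $h\le1$, pass to the divided differences at the nodes $s,s,s',s'$. Their covariance is $\gg I$ by compactness, and the change of basis has norm $O(h^{-3})$. For $h\ge1$, use compactness and the decay of $J$.

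Fix $R\ge1$. We say that $s\in[0,M]$ is a \emph{low point} of a function $X$ if either
$$\max(|X(s)|,|X'(s)|)\le R\beta\qquad\text{(first kind)},$$
or $s$ is an integer and $|X(s)|\le R\beta$ (second kind).

\begin{lemma}\label{lem:low}
Fix $R,H\ge1$. With probability $1-o(1)$, every $X$ with $\|X-X_\xi\|_{C^3}\le R\beta$ has the following properties.
\begin{enumerate}[(G1)]
\item $\|X\|_{C^3}\le\beta^{-1/100}$.
\item $|X''|\ge\beta^{1/30}$ at low points of the first kind, and $|X'|\ge\beta^{1/30}$ at low points of the second kind.
\item Let $s_1,\dots,s_k$, $k\le H$, be low points at mutual distances at least $\beta^{1/20}$. Then $\sum_i\nu_iy(s_i)$ is not major for any $\nu\in\Z^k$ with $0<\|\nu\|_\infty\le H$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\eps$ small in terms of $H$. With probability $1-o(1)$ we have $\|X_\xi\|_{C^3}\le N^\eps$, and we work on this event. It gives (G1).

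Fix a $\beta$-net of $[0,M]$ containing the integers. A low point of the first kind gives a net point where $|X_\xi|+|X_\xi'|\ll\beta N^\eps$. One of the second kind gives an integer where $|X_\xi|\ll\beta$. Consider $k$ given unit intervals, and tuples of net points in them at which the joint covariance of $(X_\xi,X_\xi')$ is $\gg\sigma^2I$, with $\sigma\le1$. By Lemma \ref{lem:ball} and a union bound, the probability that such a tuple arises from low points is
\begin{equation}\label{tuple}
\ll(\beta N^{2\eps}\sigma^{-2})^k .
\end{equation}
Similarly, using (C1), property (G2) fails with probability $\ll M\beta N^{2\eps}\beta^{1/30}=o(1)$.

We prove (G3) first for the difference $y(s)-y(s')$ of two low points. Put $\tau=\lambda^{-2\theta}$. Suppose that $|s-s'|<\tau M$. Then the difference is major only if $|s-s'|\ll\lambda^\theta$. By (C2) we may take $\sigma^2=\beta^{3/10}$ in \eqref{tuple}. Such a pair therefore occurs with probability $\ll M\lambda^\theta\beta^{7/5}N^{4\eps}=o(1)$.

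Now consider $t=s/M$ and $t'=s'/M$ with $|t-t'|\ge\tau$. The hypothesis on $\gamma$ gives $|\gamma'(t)\wedge\gamma'(t')|\gg|t-t'|$. Cover this region by $O(\tau^{-2})$ squares whose side is a small multiple of $\tau$. On each square the map $(t,t')\mapsto\gamma(t)-\gamma(t')$ multiplies distances by a factor $\gg\tau$. For each $q\le\lambda^\theta$, the image of the square comes within $\lambda^{-1+\theta}$ of at most one point of $q^{-1}\Z^4$. Hence a major difference confines $s$ to one of
$$O(\tau^{-2}\cdot\lambda^\theta\cdot\lambda^\theta\tau^{-1})=O(\lambda^{8\theta})$$
fixed unit intervals. By \eqref{tuple} with $k=1$, these contain a low point with probability $o(1)$.

For general $\nu$, say with $\nu_1\ne0$, we may now assume that no difference is major. By (C3), \eqref{tuple} applies with $\sigma=1$. Fix the unit intervals containing $s_2,\dots,s_k$. Any translate of the curve $\nu_1\gamma$ comes within $O(\lambda^{-1+\theta})$ of $q^{-1}\Z^4$ on $O(q)$ occasions, each lasting $O(\lambda^\theta)$ in the variable $s_1$. So $s_1$ is confined to $O(\lambda^{3\theta})$ unit intervals. The total probability is $\ll M^{k-1}\lambda^{3\theta}(\beta N^{2\eps})^k=o(1)$.
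\end{proof}

By a diagonal argument, Lemma \ref{lem:low} remains true if $H\to\infty$ slowly enough. We use it in this form.

\section{Proof of Theorem \ref{thm:four}: smoothing by resampling}\label{sec:resample}

Take $a=1/100$. Fix a large integer $n$ and put $v=4n$ and $g^*=\sqrt{v/N}\,g'$. In this section implied constants do not depend on $n$, while $o(1)$ refers to $\lambda\to\infty$ with $n$ fixed. We will bound the distance in Theorem \ref{thm:four} by $O(v^{-a})+o(1)$, which suffices.

\subsection{Reduction to finitely many signs}
Let $U$ be a stopping set with $|U|\le v$, and put $x=\xi_{U^c}$. Call a random vector $z$ a \emph{small perturbation} of $x$ if two conditions hold. First, on an event of probability $1-o(1)$ determined by $(U,x)$, it satisfies \eqref{tail} with $w=v$, conditionally on $(U,x)$. Second, with probability $1-o(1)$,
\begin{equation}\label{smallz}
\|z\|_1\le N,\qquad\|X_z\|_{C^2}\le\beta^{9/10}.
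\end{equation}
The vectors $g^*$, $\xi_U+g^*$ and $g_U+g^*$ are examples.

\begin{lemma}\label{lem:signs}
Outside an event of probability $O(v^{-a})+o(1)$, the pair $(U,x)$ determines points $s_1,\dots,s_k$ with $k\le v^{1/2+3a}$, and a map $\Psi$ on $\{\pm1\}^k$, with the following properties.
\begin{enumerate}[(a)]
\item The point $\sum_i\nu_iy(s_i)$ is not major for $0<\|\nu\|_\infty\le H$, where $H\to\infty$.
\item For each small perturbation $z$, with probability $1-O(v^{-a})-o(1)$, either $|X_{x+z}(s_i)|\le\beta^{3/2}$ for some $i$, or
$$\CP(X_{x+z})=\Psi\big((\sgn X_{x+z}(s_i))_{i\le k}\big).$$
\end{enumerate}
\end{lemma}

\begin{proof}
Put $X=X_x$ and $R=v^2$. Since $\E\|\xi_U\|_1\le v$, we have $\|X-X_\xi\|_{C^3}\le R\beta$ with probability at least $1-1/v$. So we may assume that $X$ satisfies (G1)--(G3) and that $\|x\|_1\le2N$. Take $\CA$ and $\CG$ from Lemma \ref{lem:local} with $w=v$. By Markov's inequality we may assume that $|\CA|\le v^{1/2+3a}$.

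We attach a point to each $c\in\CA$. If $c$ belongs to an integer, we take that integer. Otherwise $B_c$ contains a point where $|X|$ and $|X'|$ are at most $2v^{1/2+a}\beta$. By (G1) and (G2), $X$ has a critical point within $O(R\beta^{29/30})$ of it. This critical point is interior, since otherwise an endpoint would violate (G2). It is low, and we take it.

Let $s_1,\dots,s_k$ be the distinct points obtained. Within distance $\beta^{1/20}$ of a critical $s_i$, properties (G1) and (G2) give $|X''|\ge\beta^{1/30}/2$ and $|X'|\le\beta^{1/25}$. So this neighborhood contains no other critical point and no low integer. Thus the $s_i$ are $\beta^{1/20}$-separated, and (a) follows from (G3).

Consider the $z\in\CG$ that satisfy \eqref{smallz} and have $\|L_cz\|\le R\beta/2$ for all $c\in\CA$. A small perturbation lies in this set with probability $1-O(1/v)-o(1)$, by Lemma \ref{lem:local} and \eqref{tail}. Require also that each $X_{x+z}(s_i)$ has a prescribed sign and modulus larger than $\beta^{3/2}$. The resulting set is convex. To prove (b), it suffices to show that for $z$ in this set $X_{x+z}$ has no zero at an integer and no double zero, since the pattern is then constant on the set.

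By \eqref{approx} and the definition of $\CG$, a zero at an integer would have to be one of the $s_i$, which is excluded. Likewise a double zero $s$ would lie in a ball $B_c$ with $c\in\CA$, and would be a low point of $X$. Let $s_i$ be the point attached to $c$. The difference $y(s)-y(s_i)$ is major, so (G3) gives $|s-s_i|<\beta^{1/20}$. Since $|X'(s)|=|X_z'(s)|\le\beta^{9/10}$, we get $|s-s_i|\ll\beta^{9/10-1/30}$. Between $s$ and $s_i$ we have $|X_{x+z}'|\ll\beta^{9/10}$. Hence $|X_{x+z}(s_i)|\ll\beta^{9/5-1/30}$, a contradiction.
\end{proof}

By (a) and Lemma \ref{lem:arith}, the gaussian vector $(X_{g^*}(s_i))_{i\le k}$ has covariance
\begin{equation}\label{covstar}
(v/N)(I+o(1)).
\end{equation}
So the first alternative in (b) has probability $o(1)$ whenever $z$ contains $g^*$ as an independent summand.

\subsection{Gaussian noise does not change the law of the pattern}

\begin{lemma}\label{lem:resample}
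$\TV(\CP(X_\xi),\CP(X_{\xi+g^*}))\ll v^{-a}+o(1)$.
\end{lemma}

\begin{proof}
Choose $\mu_1,\dots,\mu_n$ independently and uniformly from $\CE^+$. Let $z_l$ be supported on the two coordinates of $\mu_l$. In each of them, let it equal a fresh copy of the coefficient minus its current value. Put $z=\sum_lz_l$. Given that the $\mu_l$ are distinct, which has probability $1-o(1)$, the vector $\xi+z$ has the law of $\xi$. So it suffices to compare $\CP(X_{\xi+z})$ with $\CP(X_{\xi+g^*})$. We do this conditionally on $\xi$, but \emph{not} on the $\mu_l$.

Given $\xi$, the $z_l$ are iid. With probability $1-o(1)$ we have $\sum_je^{c_0\xi_j^2}\ll N$, and then $\|L_cz_l\|/\beta$ is conditionally subgaussian. The conditional mean of $z$ is $-(2n/N)\xi$, whose image under each $L_c$ has norm $o(\beta)$ with probability $1-o(1)$. Condition \eqref{smallz} is clear. Thus $z$ is a small perturbation of $\xi$. We apply Lemma \ref{lem:signs} with $U=\emptyset$, and write $y_i=y(s_i)$. Then
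$$X_{z_l}(s_i)=\sqrt{2/N}\,\Re\big(w_l\,e(\langle\mu_l,y_i\rangle)\big),$$
where $w_l$ is the increment of $\xi_{\mu_l,1}-i\xi_{\mu_l,2}$.

We claim that, for $\xi$ in a set of probability $1-o(1)$, the conditional law of $(w_1,(\langle\mu_1,y_i\rangle\bmod1)_{i\le k})$ converges weakly, and uniformly in $\xi$, to a product law. Its first factor is the unconditional law of $w_1$, and its second is uniform on $\T^k$. To see this, let $\varphi$ be bounded and continuous, and consider
$$\frac2N\sum_{\mu\in\CE^+}\varphi(\xi_{\mu,1},\xi_{\mu,2})\,e(\langle\mu,y\rangle),\qquad y=\sum_i\nu_iy_i .$$
By Hoeffding's inequality and a union bound over a net, we may replace $\varphi$ by its mean, with an error $o(1)$ uniformly in $y\in\T^4$. This settles $\nu=0$. For fixed $\nu\ne0$, the point $y$ is not major. By equidistribution, the indicator of $\CE^+$ can be approximated in mean on $\CE$ by a fixed trigonometric polynomial in the first coordinate of $\mu/\lambda$. The sum then becomes a fixed combination of values of $r$ within $O(1/\lambda)$ of $y$. These are $o(1)$ by Lemma \ref{lem:arith}, and the claim follows.

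Hence $\sqrt{N/2}\,(X_z(s_i))_{i\le k}$ can be coupled, with an error $o(1)$ in probability, to
$$S_i=\sum_{l\le n}|w_l|\cos2\pi\theta_{l,i},\qquad i\le k.$$
Here the $w_l$ have their unconditional law, so $\E|w_l|^2=4$, and the $\theta_{l,i}$ are independent and uniform on $[0,1]$.

With probability $1-O(1/n)$, we have $\sum|w_l|^4\ll n$, and at least $c_0n$ of the $|w_l|$ exceed $c_0$. Condition on such $w_l$. The $S_i$ are then iid with a continuous law and variance $\sigma^2=\frac12\sum|w_l|^2$. Their characteristic function is the product $\prod_lJ_0(|w_l|t)$ of Bessel functions. We have $|J_0(t)|\le(1+c_1t^2)^{-1/4}$ and $J_0(t)=e^{-t^2/4}+O(t^4)$. Replacing one factor at a time gives
$$\Big|\prod_lJ_0(|w_l|t)-e^{-\sigma^2t^2/2}\Big|\ll nt^4(1+c_2t^2)^{-c_2n}.$$
By the inversion formula, the distribution function of $S_i$ is within $O(1/n)$ of that of $N(0,\sigma^2)$.

So, for any thresholds $b_i$, the vector $(\sgn(b_i+S_i))_{i\le k}$ is within $O(k/n)$ in total variation of its analogue for $N(0,\sigma^2I_k)$. That gaussian law is within $O(\sqrt k\,|\sigma^2/2n-1|)$ of $N(0,2nI_k)$, and this error has mean $O(\sqrt{k/n})$. Because $S_i$ has a continuous law, neither the coupling error nor the first alternative of Lemma \ref{lem:signs}(b) contributes more than $o(1)$.

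By \eqref{covstar}, the law of $\sqrt{N/2}\,(X_{g^*}(s_i))_{i\le k}$ is within $o(1)$ of $N(0,2nI_k)$. Take $b_i=\sqrt{N/2}\,X_\xi(s_i)$ and apply Lemma \ref{lem:signs}(b) to $z$ and to $g^*$. Since $\sqrt{k/n}\ll v^{-a}$, the lemma follows.
\end{proof}

\subsection{Conclusion}
Let $U$ be the stopping set of Theorem \ref{thm:general}(b). Put $x=\xi_{U^c}$ and $\eta=x+g_U$. We first show that
\begin{equation}\label{last}
\TV\big(\CP(X_{\xi+g^*}),\CP(X_{\eta+g^*})\big)\ll v^{-a}+o(1).
\end{equation}
Condition on $(U,x)$ and use Lemma \ref{lem:signs}. It suffices to compare the values of $X_{\xi_U+g^*}$ and $X_{g_U+g^*}$ at $s_1,\dots,s_k$. Normalize by the covariance \eqref{covstar}. Each $j\in U$ then contributes a vector of squared length $O(k/v)$, and averaging over $g^*$ turns any test function with values in $[0,1]$ into one with bounded directional derivatives of order four. The first three moments of $\xi_j$ and $g_j$ agree. So replacing the variables one at a time costs
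$$O\big(|U|(k/v)^2\big)=O(v^{6a-1/8}),$$
which proves \eqref{last}.

Next, $\Phi(\eta+g^*)=\CP(X_{\eta+g^*})$ with probability $1-o(1)$. Indeed, we may assume that $\|\eta+g^*\|_1\le10N$, so that $X=X_{\eta+g^*}$ has $C^2$ norm $O(N^{1/2})$. By \eqref{approx}, a failure forces $|X|\le N^{-3}$ at an integer, or $|X|+|X'|\ll N^{-3}$ at a point of an $N^{-7/2}$-net. Given $\eta$, these events have probability $O(N^{-5/2})$ and $O(N^{-5})$ at each point, so their union has probability $O(MN^{-3/2})$. The same holds with $g$ in place of $\eta$. Theorem \ref{thm:general}(b) now gives
$$\TV\big(\CP(X_{\eta+g^*}),\CP(X_{g+g^*})\big)\ll v^{2a-1/12}+o(1).$$
Finally, $g+g^*$ has the law of a positive multiple of $g$, and $\CP$ is invariant under positive scaling. Together with Lemma \ref{lem:resample} and \eqref{last}, this proves Theorem \ref{thm:four}. \qed

\section{Proof of Theorem \ref{thm:counter}: the third moment is visible}\label{sec:counter}

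\subsection{Choice of the eigenvalue}
Let $N_n$ be the number of $\mu\in\CE$ with first coordinate $n$. Thus $N_n=r_3(m-n^2)$, where $r_3$ counts representations as a sum of three squares. Since $\sum_{j\le T}r_3(j)^2\ll T^2$ \cite{CKO}, averaging over $m$ gives infinitely many odd $m$ with
\begin{equation}\label{l2}
\sum_nN_n^2\ll m^{3/2}.
\end{equation}
For these, $N\asymp m$ by Cauchy--Schwarz. By equidistribution, the range $\sqrt m/4\le n\le\sqrt m/2$ carries $\gg m$ lattice points. By \eqref{l2}, it contains $\gg M$ values of $n$ with $N_n\asymp M$.

Write
$$X(t):=F(\gamma(t))=X_0+\sum_{n\ge1}2\sqrt{N_n/N}\,\Re\big(\zeta_ne(nt)\big),\qquad\zeta_n=\frac{U_n-iV_n}{\sqrt2}.$$
Here $U_n$ and $V_n$ are the normalized sums of the $N_n$ cosine and sine coefficients with first coordinate $n$. In the rest of this section, expectations and norms refer to the gaussian model. Put
$$Y_n=M^{-1/2}\sum_{j\bmod M}\sgn X(j/M)\,e(-nj/M).$$
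These are functions of the pattern, and $\sum_{n\bmod M}|Y_n|^2\le M$. So there is a set $\CN\subset[\sqrt m/4,\sqrt m/2]$ with $|\CN|\asymp M$ on which $N_n\asymp M$ and $\E|Y_n|^2\ll1$.

\subsection{A cubic statistic}
Let $\psi(z)=z^3e^{-\tau|z|^2}$, where $\tau>0$ is a small constant.

\begin{claim}\label{claim}
For large $m$ and all $n\in\CN$, $\Re\E[\bar\zeta_n^3\psi(Y_n)]\gg1$.
\end{claim}

\begin{proof}
Write $X=X^\circ+h$, where $h$ is the $n$th term. Let $W_n$ be defined like $Y_n$, with $X^\circ$ in place of $X$. It is independent of $\zeta_n$. Condition on a bounded value of $\zeta_n$, so that $h\ll M^{-1/2}$. The difference $D_j=\sgn X(j/M)-\sgn X^\circ(j/M)$ has mean $\sqrt{2/\pi}\,h(j/M)+o(M^{-1/2})$.

By Parseval and \eqref{l2}, the correlation $\varrho(j)$ of $X^\circ$ at distance $j/M$ satisfies $\sum_j\varrho(j)^2\ll1$. For the $O(1)$ offsets $j-j'$ with $|\varrho|>1/2$, the covariance of $D_j$ and $D_{j'}$ is $O(M^{-1/2})$. For the others it is $O(|\varrho(j-j')|/M)$, because the joint density differs from the product density by $O(|\varrho|)$. Hence $Y_n-W_n$ has conditional variance $O(M^{-1/2})$, and in probability
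$$Y_n=W_n+\alpha_n\zeta_n+o(1),\qquad\alpha_n=\sqrt{2MN_n/(\pi N)}\asymp1.$$
Complex gaussian integration by parts now gives
$$\E[\bar\zeta_n^3\psi(Y_n)]=\alpha_n^3\,\E[\partial_z^3\psi(Y_n)]+o(1).$$
Here $\partial_z^3\psi=(6-18u+9u^2-u^3)e^{-u}$ with $u=\tau|z|^2$. Since $\E|Y_n|^2\ll1$, the last expectation is at least $5$ if $\tau$ is small.
\end{proof}

Put $T=M^{-1/2}\sum_{n\in\CN}\psi(Y_n)$. Translation by $1/M$ preserves the gaussian law and multiplies both $\zeta_n$ and $Y_n$ by $e(n/M)$. Since $M>6\sqrt m$, the $\psi(Y_n)$ are therefore centered and orthogonal, and $\|T\|_2\ll1$. With $H_j$ the Hermite polynomials,
$$H_3(U_n)=2^{-3/2}\big(\zeta_n^3+\bar\zeta_n^3+3(|\zeta_n|^2-2)(\zeta_n+\bar\zeta_n)\big).$$
By the same invariance, of all these terms for all indices in $\CN$, only $\bar\zeta_n^3$ correlates with $\psi(Y_n)$. So Claim \ref{claim} gives
\begin{equation}\label{signal}
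\Re\E[\Gamma T]\gg1,\qquad\text{where }\Gamma=\frac16\sum_{n\in\CN}N_n^{-1/2}H_3(U_n).
\end{equation}

\subsection{Choice of the coefficients}
Let $\zeta$ be a bounded variable with moments $0,1,1$ of orders $1,2,3$, and let $\kappa>0$ be a small constant. Give the cosine coefficients with first coordinate in $\CN$ the law of $\kappa\zeta+\sqrt{1-\kappa^2}\,g_1$, with $g_1$ an independent standard gaussian. Keep all other coefficients gaussian.

Let $S$ be the normalized sum of $l=N_n$ copies of $\zeta$. By Mehler's formula, the new law of $U_n$ has density
$$L_n=\sum_j\kappa^j\,\E[H_j(S)]\,H_j(U_n)/j!$$
relative to the gaussian law. The generating function of $\E[H_j(S)]/j!$ is $\phi(z/\sqrt l)^l$, where $\phi(w)=e^{-w^2/2}\E e^{w\zeta}$. We have $\phi(w)=1+w^3/6+O(|w|^4)$ near zero and $|\phi(w)|\le e^{C|w|^2}$ everywhere. Treating small and large $|z|/\sqrt l$ separately,
$$\big|\phi(z/\sqrt l)^l-1-z^3/(6\sqrt l)\big|\ll l^{-1}e^{C'|z|^2}.$$
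Cauchy's estimate on $|z|=\sqrt j$ gives $|\E H_j(S)|/j!\le C^jj^{-j/2}/l$ for $j\ge4$. By hypercontractivity, $\|H_j\|_4\le(3j)^{j/2}$. So for small $\kappa$,
$$\big\|L_n-1-\kappa^3N_n^{-1/2}H_3(U_n)/6\big\|_4\ll1/M .$$
The $L_n$ are independent with mean one, and $|\CN|\ll M$. Expanding $L=\prod_{n\in\CN}L_n$ gives
$$\|L\|_4\ll1,\qquad\|L-1-\kappa^3\Gamma\|_2\ll\kappa^6+o(1).$$
Fix $\kappa$ small enough. Then \eqref{signal} yields $|\E[(L-1)T]|\gg1$. The likelihood ratio of the pattern is $\ell=\E[L\mid\CP]$, and $T$ is a function of $\CP$. Hence
$$1\ll\|\ell-1\|_2\le\|\ell-1\|_1^{1/3}\|\ell-1\|_4^{2/3}\ll\|\ell-1\|_1^{1/3}.$$
The total variation distance is $\frac12\|\ell-1\|_1$, so the theorem is proved. \qed

\section{Proof of Corollary \ref{cor:mom}}\label{sec:mom}

Fix $p$. The $j$th derivative of $X_\xi$ arises from $F_\xi$ through the Fourier multiplier $(2\pi i\langle\mu,\gamma'\rangle/M)^j+O(1/\lambda)$. So by equidistribution, the covariance of $(X_\xi,\dots,X_\xi^{(p-1)})(s)$ is $\gg I$ for large $m$.

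Suppose that $X_\xi$ has at least $2p$ zeros in an interval of length $h\le1$, and that $|X_\xi^{(2p)}|\le1/h$ there. By Rolle's theorem, its derivatives of order less than $p$ are at most $h^p$ on that interval. By Lemma \ref{lem:ball} and the moment bounds for $\|X_\xi\|_{C^{2p}}$, a given interval of length $h$ thus contains $2p$ zeros with probability $O(\beta^p+h^p)$. For $g$ the term $\beta^p$ is absent.

Take $h=N^{-\eps}$ and $p$ large. In both models, all $\CZ_i$ are then at most $N^{2\eps}$, outside an event whose probability is smaller than any fixed power of $\lambda$. This proves the first claim. Letting $h$ vary shows that the gaussian $\CZ_i$ have bounded moments of every fixed order.

Put $\CZ_i^\flat=\min(\CZ_i,N^{2\eps})$. It follows that $\E(\CZ^*)^k$ and $\E\CZ(F_g)^k$ each equal $\E(\sum_i\CZ_i^\flat)^k+O(1)$ in the respective model. Expand the power and apply \eqref{few} to each of the $M^k$ terms. The difference is $O(\lambda^kN^{-1/2+(2k+1)\eps})$, as required. \qed

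\section{Proof of Theorem \ref{thm:general}}\label{sec:proofgeneral}

\subsection{Replacing a quarter of the variables}

\begin{lemma}\label{lem:block}
Let $\Lambda$ be a linear map of rank $k$ on $\R^u$, and let $\xi\in\R^u$ satisfy Condition \ref{cond}. There is a set $B$ of $\lceil u/4\rceil$ indices, depending only on $\Lambda$, such that
$$\TV\big(\Lambda(\xi_B+g_{B^c}),\Lambda g\big)\ll ku^{-1/2}.$$
If all third moments vanish, the bound improves to $ku^{-2/3}$.
\end{lemma}

\begin{proof}
We may assume that $1\le k\le c_0u^{2/3}$ with $c_0$ small, since otherwise there is nothing to prove. Only the kernel of $\Lambda$ matters. So we may take $\Lambda$ to be a $k\times u$ matrix whose columns $p_j$ satisfy $\sum_jp_jp_j^T=I$. Put $\delta=2k/u\le1/100$. Since $\sum|p_j|^2=k$, at least half of the columns have $|p_j|^2\le\delta$.

Marcus, Spielman and Srivastava \cite[Corollary 1.5]{MSS} proved that vectors with $\sum p_jp_j^T=I$ and $|p_j|^2\le\delta$ can be split into two classes, on each of which $\sum p_jp_j^T\le(2^{-1/2}+\delta^{1/2})^2I$. Apply this to the short columns, completed by further short vectors. Choose $B$ among the short columns of the class containing more of them. Then
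$$|p_j|^2\le\delta\quad(j\in B),\qquad\sum_{j\notin B}p_jp_j^T\ge I/3 .$$

Let $\varphi:\R^k\to[0,1]$ be measurable, and put $G(z)=\E\varphi(z+\Lambda g_{B^c})$. Then $G$ is the convolution of a function with values in $[0,1]$ with the density of $N(0,I/3)$. By the orthogonality of Hermite polynomials, every symmetric tensor $T$ of order $b$ satisfies
\begin{equation}\label{HS}
|\langle\nabla^bG(z),T\rangle|\le3^{b/2}\sqrt{b!}\,\|T\|_{HS}.
\end{equation}

Put $W_t=\sum_{j\in B}(\sqrt t\,\xi_j+\sqrt{1-t}\,g_j)p_j$. We differentiate $\E G(W_t)$, using gaussian integration by parts for $g_j$. For $\xi_j$ we use the cumulant expansion \cite[Proposition 3.1]{LP},
$$\E[\xi_jf(\xi_j)]=\sum_{b=1}^5\frac{\kappa_b(\xi_j)}{(b-1)!}\,\E f^{(b-1)}(\xi_j)+O(\|f^{(5)}\|_\infty).$$
The terms of second order cancel, and we get
$$\Big|\frac d{dt}\E G(W_t)\Big|\ll\sum_{b=3}^5\|T_b\|_{HS}+\sum_{j\in B}|p_j|^6,\qquad T_b=\sum_{j\in B}\kappa_b(\xi_j)\,p_j^{\otimes b}.$$
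Since $\sum_{i,j}\langle p_i,p_j\rangle^2=k$, we have
$$\|T_b\|_{HS}^2\ll\sum_{i,j\in B}|\langle p_i,p_j\rangle|^b\le\delta^{b-2}k,\qquad\sum_{j\in B}|p_j|^6\le\delta^2k.$$
So $\|T_3\|_{HS}\ll ku^{-1/2}$, and $T_3=0$ if the third moments vanish. The other terms are $O(k^{3/2}/u+k^3/u^2)=O(ku^{-2/3})$. Integrate over $0\le t\le1$.
\end{proof}

\subsection{The adaptive order}
In case (a) put $v=0$ and $g^*=0$. We construct a decreasing sequence of stopping sets of deterministic sizes, starting from $\{1,\dots,N\}$. Suppose that $U$ has been constructed and that $u=|U|\ge1$. Put $x=\xi_{U^c}$ and $w=u+v$, and take $\CA$ and $\CG$ from Lemma \ref{lem:local}.

Let $\Lambda=(L_c)_{c\in\CA}$, which has rank at most $q_0|\CA|$. Let $B\subset U$ be the set given by Lemma \ref{lem:block} for the restriction of $\Lambda$ to $\R^U$. It is determined by $(U,x)$. Hence $U\setminus B$ is again a stopping set, and we take it as the next one.

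Suppose that $z,z'\in\CG$ and $\Lambda z=\Lambda z'$. For $c\notin\CA$,
$$\|L_c(z-z')\|\le\omega_c(x)/2<\omega_c(x+z).$$
So $\Phi(x+z)=\Phi(x+z')$ by stability. Thus on $\CG$ the value $\Phi(x+z)$ is a function of $\Lambda z$. This function is universally measurable, since its level sets are linear images of Borel sets.

Given $(U,x)$, both $g_U+g^*$ and $\xi_B+g_{U\setminus B}+g^*$ satisfy \eqref{tail}. Adding the independent vector $\Lambda g^*$ does not increase total variation. So Lemmas \ref{lem:local} and \ref{lem:block} give
$$\TV\big(\Phi(x+\xi_B+g_{U\setminus B}+g^*),\Phi(x+g_U+g^*)\big)\ll D\beta\big(w^{-1}+w^{1/2+2a}u^{-\alpha}\big),$$
where $\alpha=1/2$ in case (a) and $\alpha=2/3$ in case (b).

Each step multiplies $u$ by at most $3/4$. In case (a) we continue until $U$ is empty, and the errors sum to $O(D\beta N^{2a})$. In case (b) we stop as soon as $u\le v^{7/8}$. The errors then sum to $O(D\beta v^{1/2+2a}v^{-7/12})=O(D\beta v^{2a-1/12})$. \qed

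\end{document}
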